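# LINEAR EIGENVALUE STATISTICS OF NON-HERMITIAN RANDOM MATRICES WITH $H^s$ TEST FUNCTIONS, $s>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for linear eigenvalue statistics of a non-Hermitian matrix with i.i.d. entries, for every test function in $H^s$, $s>1$, supported in the bulk of the spectrum (and off the real axis if the entries are real). The limiting variance contains the squared $H^1$ norm, so the exponent one cannot be lowered. Earlier theorems for general entries required more than two derivatives. The entries need not have a density. The proof adds up the fluctuations created by consecutive minors, and shows that later minors average out most of the effect of earlier ones.

## 1. Introduction

We consider $N\times N$ matrices $X$ whose entries are i.i.d. centered random variables of variance $1/N$. Their eigenvalues $\lambda_1,\dots,\lambda_N$ fill the unit disk uniformly. For smooth $f$, the linear statistic
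$$\operatorname{Tr}f(X):=\sum_{i=1}^Nf(\lambda_i)$$
has Gaussian fluctuations of order one. Rider and Silverstein [17] proved this for analytic $f$. Rider and Virág [18] treated $C^1$ functions for the Ginibre ensemble and identified the limit with the Gaussian free field. Kopel [14] considered entries with four Gaussian moments. The theorem for general entries is due to Cipolloni, Erdős and Schröder [8, 9], and requires $f\in H^s$ with $s>2$.

The limiting variance involves only $\int|\nabla f|^2$, which leaves a gap of a full derivative. The gap comes from Girko's formula, which pairs $\Delta f$ with $\log|\det(X-z)|$. In the analogous problem for Wigner matrices the critical space is $H^{1/2}$. After the work of Shcherbina [20] and Sosoe and Wong [22], Landon and Sosoe [16] reached every exponent above $1/2$, for smooth entry distributions and test functions supported in the bulk.

Recent work on rough statistics of i.i.d. matrices has concerned eigenvalue counts. Cipolloni, Erdős and Kolupaiev [6] proved that their variance is at most $N^{1-q}$ for a small $q>0$. Lachièze-Rey [15] obtained an almost optimal bound for most positions of the counting disk. Neither result gives a central limit theorem below $H^2$.

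In this paper we prove the central limit theorem in the bulk for all $s>1$. We start from an idea of Cipolloni and Erdős [5], which builds on [12]. The difference between the statistics of a matrix and of its minor is an explicit function of quadratic forms in the deleted entries. It fluctuates only on the scale $N^{-1/2}$, and an integration by parts transfers derivatives between it and the test function. We apply this along the whole sequence of minors $X_k$ of $X$. The joint fluctuations of these minors for smooth $f$ were determined in [7].

Heuristically, adding the variances of all the differences gives $\|\Delta f\|_2^2$, which is again the $H^2$ barrier. To pass it, we first average each difference over the rows and columns that are added later. This is the mechanism of superconcentration [4]. We find that the minor $X_k$ then contributes at most about $\|\nabla f\|_2^2/(N-k)$, and these contributions sum to a logarithm.

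Two estimates produce this gain. Proposition 4.1 shows that a test matrix depending only on $X_k$ cannot correlate with the products of left and right singular vectors of later minors. Proposition 4.2 bounds the operator norm of the resolvent integrated over $z$. Both follow from a discrete version of the method of characteristics [10, 21], in which the size of the minor plays the role of time. Scales below the eigenvalue spacing are handled by Fourier analysis in a bounded number of rows.

## Notation

We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $N$ and of the test function, and $a\asymp b$ if also $b\lesssim a$. For a matrix $A$, $\|A\|$ is the operator norm, $\|A\|_{HS}$ the Hilbert–Schmidt norm, $\sigma(A)$ the least singular value, and $\operatorname{Re}A=(A+A^*)/2$. Lebesgue measure on $\mathbb C$ is $dz$. The parameter $\epsilon>0$ is small and fixed, and in an exponent $N^{C\epsilon}$ the constant $C$ is absolute. All estimates are for large $N$.

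## 2. Main Results

Let the entries of $X$ be independent copies of $N^{-1/2}\chi$, where the law of $\chi$ is fixed and
$$\mathbb E\chi=0,\qquad\mathbb E|\chi|^2=1,\qquad\mathbb E|\chi|^p<\infty\quad\text{for all }p.\tag{2.1}$$
We assume that either $\mathbb E\chi^2=0$ (the complex case) or $\chi$ is real (the real case). For $d>0$ let $\mathbf D_d=\{|z|\le1-d\}$ in the complex case, and $\mathbf D_d=\{|z|\le1-d,\ |\operatorname{Im}z|\ge d\}$ in the real case. For real valued $f$ supported in $\mathbf D_d$ define
$$V_f:=\begin{cases}\dfrac1{4\pi}\displaystyle\int|\nabla f|^2+\dfrac{\mathbb E|\chi|^4-2}{\pi^2}\Big(\int f\Big)^2&\text{(complex case)},\\[2ex]\dfrac1{2\pi}\displaystyle\int|\nabla f_{\rm sym}|^2+\dfrac{\mathbb E\chi^4-3}{\pi^2}\Big(\int f\Big)^2&\text{(real case)},\end{cases}$$
where $f_{\rm sym}(z)=\frac12(f(z)+f(\bar z))$. A function in $H^s(\mathbb C)$, $s>1$, is identified with its continuous version.

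**Theorem 2.1.** *Let $s>1$ and $d>0$, and assume (2.1). There is $c>0$ such that for every real valued $f\in H^s(\mathbb C)$ supported in $\mathbf D_d$,*
$$\operatorname{Var}\operatorname{Tr}f(X)=V_f+\mathcal O\big(N^{-c}\|f\|_{H^s}^2\big),\tag{2.2}$$
*uniformly in $f$. Moreover, $\operatorname{Tr}f(X)-\mathbb E\operatorname{Tr}f(X)$ converges in distribution to a centered Gaussian variable of variance $V_f$.*

The main step is the following bound.

**Theorem 2.2.** *Under the same assumptions, for every $\xi>0$,*
$$\operatorname{Var}\operatorname{Tr}f(X)\lesssim N^\xi\|f\|_{H^s}^2.$$

**Remark 2.3.** The form $V_f$ is unbounded on $H^s$ for $s<1$, so the range of $s$ is sharp up to its endpoint. The theorem covers, for example, tent functions and cusps $|z-z_0|^\alpha$ with any $\alpha>0$, multiplied by a cutoff. It applies to discrete entries, including Bernoulli entries.

**Remark 2.4.** We do not treat the endpoint $s=1$. Nor do we treat functions that are rough on the unit circle or, in the real case, on the real axis.

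## 3. Preliminaries

Changing $d$, we assume that $d\le1/8$ and that $f$ is supported in $\mathbf D_{4d}$. We put
$$\mathbf D=\mathbf D_d,\quad k_0=\lceil(1-d)N\rceil,\quad k_1=\lceil(1-d/2)N\rceil,\quad\eta_*=N^{-1+\epsilon},\quad\delta=N^{-1/2+2\epsilon}.$$

**Definition 3.1.** We write $a\prec b$ if $\mathbb P(|a|>N^\xi b)\le N^{-D}$ for all $\xi,D>0$ and large $N$, uniformly in the parameters involved.

Whenever we take expectations in such a bound, the variable has polynomially bounded moments, so the exceptional event is negligible. Bounds on resolvents hold simultaneously in $z$, by a net argument.

For matrix valued martingale differences $d_j$ of polynomially bounded number and size, we use
$$\Big\|\sum_j\mathbb E_{j-1}d_jd_j^*\Big\|+\Big\|\sum_j\mathbb E_{j-1}d_j^*d_j\Big\|+\max_j\|d_j\|^2\prec a^2\quad\Longrightarrow\quad\Big\|\sum_jd_j\Big\|\prec a.\tag{3.1}$$
Here $a\ge N^{-C}$ is deterministic. This is the noncommutative Burkholder–Rosenthal inequality [13] with a large Schatten exponent.

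Let $X_k$ be the upper left $k\times k$ minor of $X$. For $\eta>0$ and $K=X_k-z$ define
$$G_k(z,\eta):=\begin{pmatrix}\eta&K\\-K^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}\Gamma&-R^*\\R&\widetilde\Gamma\end{pmatrix},\qquad\Theta:=\operatorname{Re}G=\begin{pmatrix}\Gamma&0\\0&\widetilde\Gamma\end{pmatrix}.$$
Thus $\Gamma=\eta(KK^*+\eta^2)^{-1}$, $\widetilde\Gamma=\eta(K^*K+\eta^2)^{-1}$ and $R=K^*(KK^*+\eta^2)^{-1}$. We have
$$G^*G=GG^*=\Theta/\eta,\qquad RR^*\le\widetilde\Gamma/\eta,\qquad RK+\eta\widetilde\Gamma=1.\tag{3.2}$$
If $\eta\asymp\eta'$, then $\Theta(\eta)\asymp\Theta(\eta')$ as quadratic forms.

We use four known results. In the first two, $k_0\le k\le N$, $z,w\in\mathbf D$ and $\eta,\eta'\in[\eta_*,10]$, and $\epsilon>0$ is arbitrary.

*(a) The local law* ([1, 3], see also [11, Section 3.1]). Let $\omega>\eta$ be the solution of
$$\eta=\omega-\frac kN\beta,\qquad\beta=\frac{\omega}{\omega^2+|z|^2}.\tag{3.3}$$
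Then $\omega^2+|z|^2>k/N$, $\omega\asymp\beta\asymp1$, and
$$\frac1N\operatorname{Tr}\Gamma-\frac kN\beta\prec\frac1{N\eta},\qquad\Gamma_{ab}-\beta\delta_{ab}\prec\frac1{\sqrt{N\eta}},\qquad G_{ab}\prec1.\tag{3.4}$$
In particular $\|G\|_{HS}^2\prec N/\eta$.

*(b) Decay in the spectral parameter* ([11], see also the overlap bound in [6]). We have
$$\operatorname{Tr}\Theta(z,\eta)\Theta(w,\eta')\prec N|z-w|^{-2}.\tag{3.5}$$
The same bound holds for $\operatorname{Tr}R(z,\eta)^*R(w,\eta')$. Indeed, expand in singular vectors and use $2|ab|\le|a|^2+|b|^2$ for the left and right overlaps. Then bound $(\sigma^2+\eta^2)^{-1/2}$ by a constant times the sum of $t/(\sigma^2+t^2)$ over dyadic $t\in[\eta,10]$, and apply (3.5).

*(c) The least singular value* [23]. For every $D$ there is $D'$ such that $\mathbb P(\sigma(X-z)\le N^{-D'})\le N^{-D}$, uniformly in $z\in\mathbf D$.

*(d) The central limit theorem for smooth functions* [8, 9]. For $f\in H^3$ supported in $\mathbf D$, the convergence in Theorem 2.1 holds, and for some $c_0>0$
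$$\operatorname{Var}\operatorname{Tr}f(X)=V_f+\mathcal O(N^{-c_0}\|f\|_{H^3}^2).\tag{3.6}$$

Our last tool, proved in Appendix A, replaces any smoothness of the entries. Call a matrix $Z$ with $N$ rows and a bounded number of columns *spread* if its rows have norm at most $N^{-1/2+\epsilon}$ and
$$\|Z^*Z-1\|\le1/4,\qquad|\mathbb E\chi^2|\,\|Z^{\mathsf T}Z\|\le1/4.$$
For $r\times r$ matrices put $h(A)=\log|\det A|^2$ and $h_\delta(A)=\mathbb Eh(A+\delta g)$, where $g$ has independent standard complex Gaussian entries.

**Lemma 3.2.** *Fix $r,q\ge1$ and $l\in\{1,2\}$. Let $\Xi,\mathcal G_1,\mathcal G_2$ be independent $r\times N$ matrices with i.i.d. entries, of law $\chi$ for $\Xi$ and standard complex Gaussian for $\mathcal G_i$. Let $Z_i$ be $N\times q$ matrices such that $Z=[Z_1,\dots,Z_l]$ is spread. Let $a_i$ be $r\times q$ matrices and let $s_i\ge\delta$.*

1. *We have $\mathbb P(\|\Xi Z_1+a_1\|\le s_1)\lesssim s_1^{2rq}$.*
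2. *If $q=r$, then $\mathbb P(\sigma(\Xi Z_i+a_i)\le s_i\text{ for all }i\le l)\lesssim\prod_is_i^2$.*
3. *If $q=r$, every derivative of $\Phi_l(Z,a):=\mathbb E\prod_ih((\Xi+\delta\mathcal G_i)Z_i+a_i)$, taken in directions of unit Hilbert–Schmidt norm, is $\mathcal O(\log^2(2+\|a\|))$.*

*Moreover, for $\|A\|\le N^2$ we have $h_\delta\ge h$, $|h_\delta(A)|\lesssim\log N$ and*
$$\|\nabla^ph_\delta(A)\|\le N^{C\epsilon}(\sigma(A)+\delta)^{-p},\qquad p=1,2.\tag{3.7}$$
*If $\sigma(A)\ge N^\epsilon\delta$, then $h_\delta(A)-h(A)$ is smaller than any power of $N$.*

## 4. Resolvents along the minor process

### 4.1. The difference of two consecutive minors

Fix $z\in\mathbf D$, $k_0\le k\le N$ and $\eta\in[\eta_*,2]$, with $\omega,\beta$ as in (3.3). For $k_0\le j\le k$ define the *characteristic*
$$\eta_j:=\omega-\frac jN\beta=\eta+\frac{k-j}N\beta,\qquad\theta_j:=\frac1{N\eta_j},\qquad G_j:=G_j(z,\eta_j).$$
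The same $\omega$ solves (3.3) for every pair $(j,\eta_j)$. Note that
$$\sum_{j\le l}\theta_j\lesssim\log N,\qquad\sum_{j\le l}\theta_j^{1+a}\lesssim\theta_l^a\quad(a>0).\tag{4.1}$$

Write
$$X_{j+1}=\begin{pmatrix}X_j&b\\c^*&x\end{pmatrix},\qquad U=\begin{pmatrix}0&b\\-c&0\end{pmatrix},\qquad\widehat G=G_j(z,\eta_{j+1}).$$
Let $\mathbb E_j$ denote expectation given $X_j$. For a $2j\times2j$ block matrix $A$ depending only on $X_j$, the standard large deviation bound for quadratic forms gives
$$U^*AU=\frac1N\operatorname{diag}(\operatorname{Tr}A_{22},\operatorname{Tr}A_{11})+\mathcal O_\prec\big(N^{-1}\|A\|_{HS}\big).\tag{4.2}$$

Let $D_j$ be the restriction of $G_{j+1}$ to the indices of $G_j$, minus $G_j$. By the Schur complement formula,
$$D_j=\frac\beta N\widehat GG_j-\widehat GUS^{-1}U^*\widehat G,\qquad S=\begin{pmatrix}\eta_{j+1}&x-z\\\bar z-\bar x&\eta_{j+1}\end{pmatrix}+U^*\widehat GU.\tag{4.3}$$
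By (3.4) and (4.2),
$$\|S^{-1}-S_0^{-1}\|\prec\theta_j^{1/2},\qquad S_0:=\begin{pmatrix}\omega&-z\\\bar z&\omega\end{pmatrix}.$$
The diagonal entries of $S_0^{-1}$ equal $\beta$, so $\mathbb E_jUS_0^{-1}U^*=\beta/N$. Therefore
$$D_j=-\widehat G\Big(US_0^{-1}U^*-\frac\beta N\Big)\widehat G+\widehat GU(S_0^{-1}-S^{-1})U^*\widehat G-\frac{\beta^2}{N^2}\widehat G^2G_j,\tag{4.4}$$
and the first term is a martingale difference. The matrices $\widehat G$, $G_j$ and their adjoints commute and have comparable absolute values. In norm bounds we write $G$ for any of them.

### 4.2. Test matrices that depend on an earlier minor

For a matrix $B$, padded with zeros if necessary, define
$$\mathcal E_j(B):=\operatorname{Tr}\big(\Gamma B\widetilde\Gamma B^*\big),\qquad\text{evaluated at }(X_j,z,\eta_j).$$

**Proposition 4.1.** *Let $k_0\le t\le k$, and let $B$ be a $t\times t$ matrix depending only on $X_t$. Then $\mathcal E_k(B)\prec\mathcal E_t(B)$.*

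*Proof.* Normalize $B$ so that $\mathcal E_t=1$. Assume that $\mathcal E_j\prec\Lambda$ for $t\le j\le k$, with a deterministic $\Lambda\ge1$. This is true for $\Lambda=N^C$. We will improve the bound to $1+\theta_k^{1/2}\Lambda$. Since $\theta_k\le N^{-\epsilon}$, finitely many iterations prove the claim.

Set $\mathbf B=\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$, so that $\mathcal E=\operatorname{Tr}\Theta\mathbf B\Theta\mathbf B^*=\eta^2\|G\mathbf BG\|_{HS}^2$. Define
$$\mathfrak m_j(\eta):=\operatorname{Tr}\mathbf BG=\operatorname{Tr}BR,\qquad\ell_j(\eta):=\operatorname{Tr}R\Gamma B=-\tfrac12\mathfrak m_j'(\eta).$$
Since $R\Gamma=\widetilde\Gamma^{1/2}R\Gamma^{1/2}$ and $\mathfrak m''=2\operatorname{Tr}\mathbf BG^3$, the Schwarz inequality gives, for $\eta\asymp\eta_j$,
$$|\ell_j|\prec(\mathcal E_jN/\eta_j)^{1/2},\qquad|\mathfrak m_j''|\prec(\mathcal E_jN/\eta_j^3)^{1/2}.\tag{4.5}$$
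For $G',G''\in\{\widehat G,\widehat G^*\}$, the diagonal blocks of $G'\mathbf BG''$ have traces $\pm\ell_j(\eta_{j+1})$. Hence (4.2) yields
$$\|U^*G'\mathbf BG''U\|\prec N^{-1}|\ell_j(\eta_{j+1})|+\theta_j\Lambda^{1/2}.\tag{4.6}$$

We first improve the bound on $\ell_j$. By (4.4)–(4.6), $\operatorname{Tr}\mathbf BD_j$ is a martingale difference of size $\mathcal O_\prec(\theta_j\Lambda^{1/2})$, plus an error of the same size. By (4.1),
$$\mathfrak m_l(\eta_l)-\mathfrak m_t(\eta_t)\prec\Lambda^{1/2},\qquad t\le l\le k.\tag{4.7}$$

Fix $l$, let $\kappa=\theta_l^{1/4}$, and let $\eta_j'$ be the characteristic with parameter $\omega+\kappa\eta_l$. We have $|\partial_\omega\beta|\lesssim1$ and $\frac jN\partial_\omega\beta\le N|z|^2/k\le1-d$. Thus $\eta_j'-\eta_j\asymp\kappa\eta_l$, and $\eta_j'\asymp\eta_j$ for $j\le l$. So (4.7) holds for this characteristic as well. Subtracting the two versions, and using (4.5) at time $t$, we get
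$$\mathfrak m_l(\eta_l')-\mathfrak m_l(\eta_l)\prec\Lambda^{1/2}+\kappa\eta_l(N/\eta_t)^{1/2}.$$
Taylor's formula and the bound on $\mathfrak m_l''$ now give
$$N^{-2}|\ell_l(\eta)|^2\prec\theta_t+\theta_l^{3/2}\Lambda\qquad\text{for }\eta\in\{\eta_l,\eta_{l+1}\}.\tag{4.8}$$

We turn to $\mathcal E$. With $A=\mathbf B\Theta_j\mathbf B^*+\mathbf B^*\Theta_j\mathbf B\ge0$,
$$\mathcal E_{j+1}-\mathcal E_j=\operatorname{Re}\operatorname{Tr}AD_j+\operatorname{Tr}\big[(\operatorname{Re}D_j)\mathbf B(\operatorname{Re}D_j)\mathbf B^*\big].$$
By (3.2), the trace norm of $GAG$ is $\mathcal O(\mathcal E_j/\eta_j)$. By (4.2) and (4.4), the first term is therefore a martingale difference of size $\mathcal O_\prec(\theta_j\Lambda)$ plus $\mathcal O_\prec(\theta_j^{3/2}\Lambda)$.

In the second term we insert (4.3). The products containing at least one factor $\frac\beta N\widehat GG_j$, or its adjoint, are
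$$\mathcal O_\prec\big(N^{-2}\|G\mathbf BG\|_{HS}^2\big)=\mathcal O_\prec(\theta_j^2\Lambda).$$
The remaining products are bounded by the square of (4.6), which is $\mathcal O_\prec(\theta_t+\theta_j^{3/2}\Lambda)$ by (4.8). Since $(k-t)\theta_t\lesssim1$, summation gives $\mathcal E_l\prec1+\theta_k^{1/2}\Lambda$. ∎

As a consequence,
$$\mathcal E_k(I)\prec N\qquad\text{for }k\ge k_1.\tag{4.9}$$
Indeed, $\eta_{k_0}\asymp1$ in this case. Proposition 4.1 with $t=k_0$ thus gives $\mathcal E_k(B)\prec N$ for any coordinate projection $B$ within the first $k_0$ indices. By permutation invariance the same holds for the projection onto the other $k-k_0$ indices.

### 4.3. Integration over the spectral parameter

**Proposition 4.2.** *Let $k_1\le k\le N$ and $\eta\in[\eta_*,2]$. Let $b\in\mathbb C^k$ be independent of $X_k$, with i.i.d. entries of law $N^{-1/2}\chi$. Then*
$$\Big\|\int_{\mathbf D}\Theta_k(z,\eta)\,dz\Big\|\prec1,\qquad\Big\|\int_{\mathbf D}Rbb^*R^*\,dz\Big\|\prec1.$$

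*Proof.* Let $\Pi$ project onto the first $k_0$ indices of both blocks. We have $\Theta\le2\Pi\Theta\Pi+2\Pi^\perp\Theta\Pi^\perp$. By permutation invariance it suffices to bound the integral of $\Pi\Theta_k\Pi$.

For each $z$ take the characteristic ending at $(k,\eta)$. Uniformly in $z$ we have $\theta_j\asymp(N\eta+k-j)^{-1}$, and we now write $\theta_j$ for the right-hand side. Put $\mathcal A_j=\int_{\mathbf D}\Pi\Theta_j\Pi\,dz$. Then $\|\mathcal A_{k_0}\|\lesssim1$. Assume that $\|\mathcal A_j\|\prec\Lambda$ for all $j$, with $\Lambda\ge1$, as is true for $\Lambda=N$.

Define an operator on $L^2(\mathbf D;\mathbb C^2)$ by
$$\mathcal T_j\phi=\int_{\mathbf D}\Pi\,\widehat G(z)U\phi(z)\,dz,$$
and define $\mathcal T_j'$ likewise with $\widehat G^*$. By (3.2),
$$\mathbb E_j\mathcal T_j\mathcal T_j^*\lesssim\theta_j\mathcal A_j.$$
The operator $\mathbb E_j\mathcal T_j^*\mathcal T_j$ is dominated by the one with kernel $\mathbb E_jU^*\widehat G(z)^*\widehat G(w)U$. By (b), this kernel is $\mathcal O_\prec(\min\{N,|z-w|^{-2}\})$, so its norm is $\mathcal O_\prec(1)$ by Schur's test.

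Given $X_j$, the operator $\mathcal T_j$ is a sum of independent centered terms, one for each entry of $b$ and $c$. These terms all vanish on the orthogonal complement of a subspace of dimension $\mathcal O(N^2)$. Hence (3.1) applies, and the same argument works for $\mathcal T_j'$. We obtain
$$\|\mathcal T_j\|^2+\|\mathcal T_j'\|^2\prec1+\theta_k\Lambda.\tag{4.10}$$

Now integrate (4.4), compressed by $\Pi$, and sum over $j$. The first term gives the martingale with differences $-(1-\mathbb E_j)\mathcal T_jS_0^{-1}\mathcal T_j'^*$. By (4.1) and (4.10), both of its quadratic variations are $\mathcal O_\prec((1+\theta_k\Lambda)\Lambda)$. By (3.1) its norm is $\mathcal O_\prec(\Lambda^{1/2}+\theta_k^{1/2}\Lambda)$.

The same estimate for $(1-\mathbb E_j)\mathcal T_j\mathcal T_j^*$ and its primed version shows that
$$\Big\|\sum_j(\mathcal T_j\mathcal T_j^*+\mathcal T_j'\mathcal T_j'^*)\Big\|\prec\Lambda.$$
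The Hermitian part of the second term of (4.4) is bounded, as a form, by $\mathcal O_\prec(\theta_k^{1/2})(\mathcal T_j\mathcal T_j^*+\mathcal T_j'\mathcal T_j'^*)$. Its sum is thus $\mathcal O_\prec(\theta_k^{1/2}\Lambda)$. The third term contributes $\mathcal O_\prec(\sum_j\theta_j^2\Lambda)$.

Altogether $\|\mathcal A_j\|\prec\Lambda^{1/2}+\theta_k^{1/2}\Lambda$, and iteration proves the first claim. The second is the argument for (4.10) applied to $\phi\mapsto\int R(z)b\,\phi(z)\,dz$, now with $\Lambda=1$. ∎

## 5. Variance computation

Fix $r=\lceil100/\epsilon\rceil$ and $m=N-r$. Let $E$ and $E'$ be the coordinate maps of $\mathbb C^N$ onto the first $m$ and the last $r$ coordinates. Write
$$X-z=\begin{pmatrix}Y\\N^{-1/2}\Xi-zE'\end{pmatrix},\qquad Y=Y(z)=[X_m-z,\ W].$$
Let $P=P(z)$ be the orthogonal projection onto $\ker Y$, and let $Y^+$ be the pseudoinverse. In this section $\Gamma,\widetilde\Gamma,R$ and $\mathcal E_m$ are evaluated at $(X_m,z,\eta_*)$. For an $m\times N$ matrix $B$ put
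$$\mathcal N_z(B)^2:=\eta_*^{-1}\operatorname{Tr}(\Gamma BPB^*).$$
We call a pair $z,w$ *far* if $|z-w|\ge\delta$ and $|z-\bar w|\ge\delta$. For each $z$, the points that are not far from it have area $\mathcal O(\delta^2)$.

### 5.1. The matrix without its last rows

**Lemma 5.1.** *If $B$ is an $m\times m$ matrix depending only on $X_m$, then*
$$\mathcal N_z(BE)^2\prec\mathcal E_m(B).\tag{5.1}$$
*There is an event $\Omega$, depending only on the first $m$ rows, with $\mathbb P(\Omega^c)\le N^{-100}$, on which the following holds for all $z,w\in\mathbf D$. The matrix $Y$ has full rank, and*
$$P_{jj}\le N^{-1+\epsilon},\qquad\|Y^+e_i\|\le2N^{1/2+\epsilon},\qquad|Y^+_{ji}|\le N^{2\epsilon},\qquad\mathcal N_z(E)\le N^{1/2+\epsilon},\tag{5.2}$$
$$\|P(z)P(w)\|\le N^{-\epsilon/2}\quad\text{if }|z-w|\ge\delta,\tag{5.3}$$
$$\Big\|\int_{\mathbf D}P\,dz\Big\|\le N^{-1+2\epsilon},\qquad\Big\|\int_{\mathbf D}\Gamma\,dz\Big\|\le N^\epsilon.\tag{5.4}$$

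*Proof.* Deleting a bounded set $T$ of rows replaces $G_N$ by $G_N-(G_N)_{\cdot T}((G_N)_{TT})^{-1}(G_N)_{T\cdot}$. By (3.4) its entries are $\mathcal O_\prec(1)$. Its lower right block dominates $P/\eta$. Taking $\eta=N^{-1+\xi}$ with $\xi$ arbitrarily small gives $P_{jj}\prec1/N$.

For $v\in\ker Y$, the last identity in (3.2) gives
$$Ev=\eta_*\widetilde\Gamma Ev-RWE'v,\qquad\text{so}\qquad EPE^*\le2\eta_*\widetilde\Gamma+2\|E'P\|^2RWW^*R^*.\tag{5.5}$$
Since $W$ is independent of $X_m$,
$$\operatorname{Tr}(\Gamma BRWW^*R^*B^*)\prec N^{-1}\operatorname{Tr}(\Gamma BRR^*B^*)\le\frac{\mathcal E_m(B)}{N\eta_*}.$$
This proves (5.1). With (4.9) it also gives $\mathcal N_z(E)^2\prec N$. The bounds (5.4) follow from (5.5) and Proposition 4.2.

By (3.2) and (3.5), each of $\widetilde\Gamma(z)\widetilde\Gamma(w)$, $\widetilde\Gamma(z)R(w)$ and $R(z)^*R(w)$ has Hilbert–Schmidt norm $\mathcal O_\prec(\eta_*^{-1}N^{1/2}|z-w|^{-1})$. Insert (5.5) at $z$ and at $w$, and use the large deviation bound in $W$ together with the bound on $\operatorname{Tr}R(z)^*R(w)$. This gives
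$$\|P(z)P(w)\|\prec\frac{N^\epsilon}{\sqrt N|z-w|}+\frac1{N|z-w|^2},$$
which proves (5.3). In the real case, $w=\bar z$ shows that $\ker Y$ is almost orthogonal to its complex conjugate.

These bounds on the kernel hold equally when any $r+1$ rows are deleted. To estimate $Y^+$ we use distances between rows, as in [19]. Let $d_i$ be the distance from the $i$-th row of $Y$ to the span of the others. Outside a negligible event, the common kernel of the other rows contains the range of a spread $N\times(r+1)$ isometry, chosen as a function of those rows. Lemma 3.2(1), applied to the single row $i$, gives
$$\mathbb P(d_i\le N^{-1/2-\epsilon})\lesssim N^{-2\epsilon r}\le N^{-200}.$$
The vector $Y^+e_i$ has norm $1/d_i$ and lies in that common kernel, so its entries are $\mathcal O_\prec(N^{-1/2}/d_i)$.

Finally, take a union bound over $i$ and over a net of mesh $N^{-10}$. Where $\|Y^+\|\le N^{1+\epsilon}$, the matrices $Y^+$ and $P$ are locally $N^3$-Lipschitz in $z$. So the bounds extend from the net to all of $\mathbf D$. ∎

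On $\Omega$, let $Q=Q(z)$ be a measurably chosen $N\times r$ isometry onto $\ker Y$. Then $Q(z)$ is spread, and so is $[Q(z),Q(w)]$ for a far pair.

### 5.2. Regularization

Let $f$ be smooth and supported in $\mathbf D_{2d}$. With $\mathcal G$ an independent standard complex Gaussian $r\times N$ matrix, define
$$L(z)=\log|\det(X-z)|^2,\qquad L^\delta(z)=\mathbb E_{\mathcal G}\log\big|\det(X+\delta N^{-1/2}E'^*\mathcal G-z)\big|^2,\qquad M(z)=\mathbb E_\Xi L^\delta(z).$$
Let $F$, $F^\delta$ and $\widetilde F$ be the integrals of $\Delta f/4\pi$ against these three functions. Then $F=\operatorname{Tr}f(X)$. All three are bounded by $N\|f\|_\infty\lesssim N\|\Delta f\|_2$, so the event $\Omega^c$ is negligible in what follows.

Fix an $N\times r$ matrix $Q_0$ such that $\binom{Y}{Q_0^*}$ is invertible, and put
$$Z=\binom{Y}{Q_0^*}^{-1}\binom0I,\qquad a=-z\sqrt NE'Z.$$
The columns of $Z$ span $\ker Y$, and block multiplication gives
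$$L(z)=\log\Big|\det\binom Y{Q_0^*}\Big|^2-r\log N+h(\Xi Z+a).\tag{5.6}$$
For $L^\delta$ the last term becomes $\mathbb E_{\mathcal G}h((\Xi+\delta\mathcal G)Z+a)$, and for $M$ it becomes $\Phi_1(Z,a)$. For fixed $Q_0$, the first term is pluriharmonic in $Y$, while $Z$ and $a$ are holomorphic in $(Y,z)$.

Choosing $Q_0=Q(z)$ at each point, we see that
$$L^\delta-L=(h_\delta-h)(A(z)),\qquad A(z):=\Xi Q-z\sqrt NE'Q.$$
Write $\sigma_z=\sigma(A(z))$. On $\Omega$, Lemma 3.2(2) gives, for $u,u'\ge\delta$,
$$\mathbb P_\Xi(\sigma_z\le u)\lesssim u^2,\qquad\mathbb P_\Xi(\sigma_z\le u,\ \sigma_w\le u')\lesssim u^2u'^2\quad\text{for far pairs}.\tag{5.7}$$

**Lemma 5.2.** *We have*
$$\mathbb E|F-F^\delta|^2\le N^{-2+C\epsilon}\|\Delta f\|_2^2,\qquad\mathbb E|F-F^\delta|\le N^{-1+C\epsilon}\|\Delta f\|_1+N^{-40}\|\Delta f\|_2.$$

*Proof.* We have $\sigma_z\ge\sigma(X-z)$. The functions $L$ and $L^\delta$ are averages of sums of $N$ logarithms, so $\mathbb E\int_{\mathbf D}(|L|^4+|L^\delta|^4)\lesssim N^4$. By (c) and Lemma 3.2, on $\Omega$,
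$$0\le L^\delta-L\le N^\epsilon\mathbf 1(\sigma_z\le N^\epsilon\delta)+e(z),\qquad\mathbb E\,\mathbf 1_\Omega\|e\|_{L^2(\mathbf D)}^2\le N^{-100}.$$
The second claim follows from (5.7). For the first, the product of two indicators has expectation at most $N^{C\epsilon}\delta^4$ for far pairs, and at most $N^{C\epsilon}\delta^2$ otherwise. Schur's test gives the bound $N^{C\epsilon}\delta^4\|\Delta f\|_2^2$. ∎

Let $\partial_B$ denote the holomorphic derivative in the direction $Y\mapsto Y+tB$, and put $\varrho=N^{-1/2-5\epsilon}$.

**Lemma 5.3.** *On $\Omega$ the following holds.*

1. *We have $|\partial_{\bar z}\partial_BM|\le N^{1/2+C\epsilon}\mathcal N_z(B)$ and $\Delta M\le N^{1+C\epsilon}$.*
2. *The third derivatives of $M$ in any one entry of $Y$ are at most $N^{C\epsilon}$, as long as that entry is changed by at most $N^{-1/4}$.*
3. *On a disk in $\mathbf D$ with center $z_0$ and radius $2\varrho$, the choice $Q_0=Q(z_0)$ gives a holomorphic spread $Z(z)$ with $Z^*Z=1+o(1)$ and $\|a\|\lesssim N^\epsilon$.*

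*Proof.* Let $u=Y^{+*}(\zeta+\sqrt NE'^*\zeta')$ with $\|\zeta\|,\|\zeta'\|\le1$. By (5.2), $\eta_*\|u\|\lesssim N^{3\epsilon}$. Also
$$(X_m-z)^*u=EY^*u=E(1-P)\zeta-\sqrt NEPE'^*\zeta'$$
has norm $\mathcal O(N^\epsilon)$. Hence $\eta_*u^*\Gamma^{-1}u\lesssim N^{6\epsilon}$, and the Schwarz inequality gives
$$\|Y^+BQ\|_{HS}+\sqrt N\|E'Y^+BQ\|_{HS}\lesssim N^{3\epsilon}\mathcal N_z(B).\tag{5.8}$$

Take $Q_0=Q(z)$ in (5.6). At the base point,
$$\partial_BZ=-Y^+BQ,\qquad\partial_zZ=Y^+EQ.$$
By (5.8) and (5.2), the derivatives of the pair $(Z,a)$ in these two directions have norms $\mathcal O(N^{3\epsilon}\mathcal N_z(B))$ and $\mathcal O(N^{1/2+4\epsilon})$. A mixed holomorphic and antiholomorphic derivative annihilates the first term of (5.6). On $\Phi_1$ it produces only the Hessian, evaluated on these first derivatives. Lemma 3.2(3) proves (1).

If $t$ is added to the entry $(i,j)$, the determinant in (5.6) is multiplied by $1+tY^+_{ji}$, and
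$$Z=Q-\frac{t}{1+tY^+_{ji}}\,Y^+e_ie_j^*Q.$$
By (5.2), $Z$ stays spread, and the first three derivatives of $Z$ and $a$ are at most $N^{C\epsilon}$. This proves (2).

Finally, $\partial_zP=Y^+EP$ has norm $\mathcal O(N^{1/2+4\epsilon})$. So $\|P(z)-P(z_0)\|\lesssim N^{-\epsilon}$ on the disk. The formula $Z=PQ_0(Q_0^*PQ_0)^{-1}$ gives (3). ∎

### 5.3. Frequencies up to the inverse eigenvalue spacing

**Proposition 5.4.** *For smooth real $f$ supported in $\mathbf D_{2d}$,*
$$\operatorname{Var}F\le N^{C\epsilon}\big(\|\nabla f\|_2^2+N^{-1}\|\Delta f\|_2^2\big).$$

*Proof.* By Lemma 5.2 it suffices to bound
$$\operatorname{Var}F^\delta=\mathbb E\operatorname{Var}_\Xi F^\delta+\operatorname{Var}\widetilde F.$$
We use the Efron–Stein inequality for both terms.

*The last rows.* Work on $\Omega$. Resampling $\Xi_{ij}$ changes it by some $x$, and we may assume $|x|\le N^{\epsilon/2}$ and $\|\Xi\|\le N$. Then $A(z)$ changes by $xe_ie_j^*Q$, whose norm is at most $\delta/2$. By (3.7), the change of $F^\delta$ is at most
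$$N^{C\epsilon}\Big|e_j^*\int\Delta f\,Q\alpha_i\,dz\Big|+N^{-1+C\epsilon}\int\frac{|\Delta f|}{(\sigma_z+\delta)^2}\,dz.$$
Here $\alpha_i(z)\in\mathbb C^r$ does not depend on $j$, and $\|\alpha_i\|\le N^{C\epsilon}(\sigma_z+\delta)^{-1}$.

For the first term, (5.4) gives
$$\Big\|\int\Delta f\,Q\alpha_i\,dz\Big\|^2\le N^{-1+2\epsilon}\int|\Delta f|^2\|\alpha_i\|^2\,dz,$$
and $\mathbb E_\Xi(\sigma_z+\delta)^{-2}\lesssim\log N$ by (5.7). For the second term, (5.7) bounds $\mathbb E_\Xi(\sigma_z+\delta)^{-2}(\sigma_w+\delta)^{-2}$ by $C\log^2N$ for far pairs and by $C\delta^{-2}$ otherwise. Schur's test and summation over the $rN$ entries yield
$$\operatorname{Var}_\Xi F^\delta\le N^{-1+C\epsilon}\|\Delta f\|_2^2.$$

*From resampling to derivatives.* Integration by parts and Lemma 5.3(1) give, on $\Omega$,
$$|\partial_B\widetilde F|^2=\Big|\frac1\pi\int\partial_zf\;\partial_{\bar z}\partial_BM\,dz\Big|^2\le N^{1+C\epsilon}\|\nabla f\|_2^2\int_{\mathbf D}\mathcal N_z(B)^2\,dz.\tag{5.9}$$
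Put $J_{ij}=\mathbf 1_\Omega\,\partial_{e_ie_j^*}\widetilde F$ for $i\le m$. Let $X'$ be obtained by resampling the entry $(i,j)$, and let $x$ be the change of that entry. By the trapezoid rule and Lemma 5.3(2),
$$\widetilde F(X')-\widetilde F(X)=\operatorname{Re}\big[x\big(J_{ij}(X)+J_{ij}(X')\big)\big]+e_{ij},\qquad\mathbb Ee_{ij}^2\le N^{-3+C\epsilon}\|\Delta f\|_2^2.$$
This identity involves derivatives only at $X$ and $X'$, which have the same law. No Poincaré inequality for $\chi$ is needed.

Let $\mathcal F$ be generated by a set of entries containing $(i,j)$. Let $I_{ij}$ be the mean square change of $\mathbb E[\widetilde F|\mathcal F]$ under this resampling. Then
$$I_{ij}\le N^{-1+\epsilon}\,\mathbb E\big|\mathbb E[J_{ij}|\mathcal F]\big|^2+N^{-3+C\epsilon}\|\Delta f\|_2^2.\tag{5.10}$$

*The last columns.* For $j>m$ and a unit vector $v$, (5.2) gives $\mathcal N_z(ve_j^*)^2\le v^*\Gamma v$. By (5.4) and (5.9), $\sum_i|J_{ij}|^2\le N^{1+C\epsilon}\|\nabla f\|_2^2$. Thus (5.10), with $\mathcal F$ generated by the first $m$ rows, bounds $\mathbb E\operatorname{Var}(\widetilde F|X_m)$ as claimed.

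*The minors.* For $k_1\le k\le m$ let $\phi_k=\mathbb E[\widetilde F|X_k]$. Let $\mathcal I_k=\sum_{i,j\le k}I_{ij}$, with $\mathcal F$ generated by $X_k$. The function $\phi_k$ is invariant under simultaneous permutations of the rows and columns of $X_k$. Hence its last row and column carry at most a fraction $2/k$ of $\mathcal I_k$, and
$$\operatorname{Var}\phi_m\le\mathcal I_{k_1}+\sum_{k_1<k\le m}\frac2k\,\mathcal I_k.\tag{5.11}$$

Let $J^{(k)}=(\mathbb E[J_{ij}|X_k])_{i,j\le k}$, and let $B$ be its entrywise conjugate, normalized so that $\|B\|_{HS}=1$. If $J^{(k)}=0$, take any fixed $B$ of norm one. Then
$$\|J^{(k)}\|_{HS}=\mathbb E[\mathbf 1_\Omega\,\partial_{BE}\widetilde F\,|X_k].$$
The matrix $B$ depends only on $X_k$. We may therefore apply (5.1) and Proposition 4.1 along the characteristic ending at $(m,\eta_*)$. With $\bar\eta_k=\eta_*+(m-k)/N$, this gives
$$\mathcal N_z(BE)^2\prec\mathcal E_m(B)\prec\mathcal E_k(B)\lesssim\bar\eta_k^{-1}\operatorname{Tr}\big(B\,\widetilde\Gamma_k(z,\bar\eta_k)B^*\big).$$
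By Proposition 4.2, the integral of the right-hand side over $\mathbf D$ is $\mathcal O_\prec(\bar\eta_k^{-1})$. Jensen's inequality, (5.9) and (5.10) now give
$$\mathcal I_k\le N^{C\epsilon}\big(\bar\eta_k^{-1}\|\nabla f\|_2^2+N^{-1}\|\Delta f\|_2^2\big).$$
Since $\bar\eta_{k_1}\asymp1$ and $\sum_k(N\bar\eta_k)^{-1}\lesssim\log N$, inequality (5.11) completes the proof. ∎

### 5.4. Higher frequencies

Fix a smooth real cutoff $\psi$, equal to one on $\mathbf D_{4d}$ and supported in $\mathbf D_{2d}$. Put $K_1=N^{1/2+7\epsilon}$.

**Proposition 5.5.** *Let $\varphi\in L^2(\mathbb C)$ be real, and let $f=\psi\varphi$.*

1. *If $\widehat\varphi$ is supported in $K_1\le|\xi|\le N$, then $\mathbb EF^2\le N^{C\epsilon}\|\varphi\|_{H^1}^2$.*
2. *If $\widehat\varphi$ is supported in $|\xi|\le K$, where $K\ge N$, then $\mathbb EF^2\le N^{C\epsilon}K^2\|\varphi\|_2^2$.*

*Proof.* (1) Since $\|\Delta f\|_2\lesssim N\|\varphi\|_{H^1}$, Lemma 5.2 allows us to replace $F$ by $F^\delta$. We work on $\Omega$. Write $\psi=\sum_\alpha\psi_\alpha$, where the $\psi_\alpha$ are supported in disks of radius $\varrho$ with bounded overlap, and $|\nabla^p\psi_\alpha|\lesssim\varrho^{-p}$. Then
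$$F^\delta=\sum_\alpha F_\alpha,\qquad F_\alpha=\int\varphi\psi_\alpha\,d\mu,\qquad\mu=\frac1{4\pi}\Delta L^\delta\ge0.$$

On each doubled disk we use the frame of Lemma 5.3(3). By (5.6), $L^\delta$ is a harmonic function plus
$$H_\alpha(z)=\mathbb E_{\mathcal G}h\big((\Xi+\delta\mathcal G)Z(z)+a(z)\big).$$
Outside the negligible event $\|\Xi\|>N$ we have $|H_\alpha|\lesssim\log N$. Testing against a bump function shows that $\mu$ gives mass $\mathcal O(\log N)$ to the disk. The density of $\mathbb E_\Xi\mu$ is $\Delta M/4\pi\le N^{1+C\epsilon}$. By the Schwarz inequality,
$$\sum_\alpha\mathbb E_\Xi F_\alpha^2\le N^{1+C\epsilon}\|\varphi\|_2^2.$$
For each disk, all but $N^{C\epsilon}$ of the other disks form only far pairs with it. The exceptional pairs of disks therefore contribute at most $N^{1+C\epsilon}\|\varphi\|_2^2\le N^{C\epsilon}\|\varphi\|_{H^1}^2$.

For any other pair $\alpha,\alpha'$, the two frames together are spread by (5.3). The function
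$$\mathcal K(z,w)=\mathbb E_\Xi H_\alpha(z)H_{\alpha'}(w)$$
is $\Phi_2$ composed with holomorphic maps. Cauchy's estimates and Lemma 3.2(3) give $|\nabla^p\mathcal K|\lesssim(N^\epsilon/\varrho)^p\log^2N$ for every $p$. We have
$$\mathbb E_\Xi F_\alpha F_{\alpha'}=\frac1{16\pi^2}\iint(\varphi\psi_\alpha)(z)\,(\varphi\psi_{\alpha'})(w)\,\Delta_z\Delta_w\mathcal K\,dz\,dw.$$
The function $\varphi$ has only frequencies above $K_1=N^{2\epsilon}/\varrho$. Integrating by parts $p$ times in $z$ bounds the last expression by $C_pN^{3-p\epsilon}\|\varphi\|_2^2$. For large $p$ the sum over these pairs is negligible.

(2) Apply Lemma 5.2 and the bound on $\Delta M$ to a bump function on the scale $1/N$. It follows that every square of side $1/N$ meeting the support of $\psi$ contains on average at most $N^{-1+C\epsilon}$ eigenvalues. Summing over a grid of such squares $q$,
$$\mathbb EF^2\le N\,\mathbb E\sum_if(\lambda_i)^2\le N^{C\epsilon}\sum_q\sup_q|\varphi|^2.$$
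The last sum is $\mathcal O(K^2\|\varphi\|_2^2)$ by the Plancherel–Pólya inequality. ∎

*Proof of Theorem 2.2.* Decompose $f$ in Fourier space into a part with $|\xi|\le K_1$, a part with $K_1<|\xi|\le N$, and dyadic parts $\varphi_K$ above $N$. Multiply each part by $\psi$. The series converges uniformly because $s>1$.

Propositions 5.4 and 5.5(1) bound the variances of the first two parts by $N^{C\epsilon}\|f\|_{H^1}^2$. By Proposition 5.5(2), the standard deviation of the rest is at most
$$N^{C\epsilon}\sum_KK\|\varphi_K\|_2\lesssim N^{C\epsilon}\|f\|_{H^s}.$$
Since $\epsilon$ is arbitrary, the theorem follows. ∎

## 6. Gaussian fluctuations

*Proof of Theorem 2.1.* We may assume $s\le2$. Let $\kappa=c_0/8$, with $c_0$ from (3.6). Let $f^\flat$ be the convolution of $f$ with a smooth, compactly supported approximate identity on the scale $N^{-\kappa}$. With $s'=(1+s)/2$,
$$\|f^\flat\|_{H^3}\lesssim N^{2\kappa}\|f\|_{H^s},\qquad\|f-f^\flat\|_{H^{s'}}\lesssim N^{-\kappa(s-1)/2}\|f\|_{H^s}.$$
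By (3.6), the variance for $f^\flat$ is $V_{f^\flat}+\mathcal O(N^{-c_0/2}\|f\|_{H^s}^2)$. By Theorem 2.2, applied with exponent $s'$ and $\xi=\kappa(s-1)/2$, the variance for $f-f^\flat$ is $\mathcal O(N^{-\kappa(s-1)/2}\|f\|_{H^s}^2)$. Since $V$ is a bounded quadratic form on $H^1$, this proves (2.2).

In particular, the variance is $\mathcal O(\|f\|_{H^s}^2)$ uniformly in $N$. Approximate $f$ in $H^s$ by smooth functions $f_n$ that do not depend on $N$. The centered statistics of $f_n$ approximate that of $f$ in $L^2$, uniformly in $N$. They are asymptotically Gaussian by (d), and $V_{f_n}\to V_f$. This proves the convergence in distribution. ∎

## Appendix A. Proof of Lemma 3.2

Let $\pi(A;Z)$ be the density of $((\Xi+\delta\mathcal G_i)Z_i)_{i\le l}$. We claim that for every $p$, every derivative of $\pi$ in $(A,Z)$ is $\mathcal O((1+\|A\|)^{-p})$, uniformly over spread $Z$.

The rows are independent, so we may take $r=1$. With $\widehat\chi(u)=\mathbb Ee^{i\operatorname{Re}(\chi u)}$, the characteristic function at $\xi=(\xi_1,\dots,\xi_l)$ is
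$$\prod_{j=1}^N\widehat\chi\big((Z\xi)_j\big)\cdot\exp\Big(-\frac{\delta^2}4\sum_i\|Z_i\xi_i\|^2\Big).\tag{A.1}$$
We have $|\nabla\widehat\chi(u)|\lesssim|u|$, and the higher derivatives of $\widehat\chi$ are bounded. By the product rule and the Schwarz inequality, the $n$-th derivative of $u\mapsto\prod_j\widehat\chi(u_j)$ on $\ell^2$ has norm at most
$$C_n(1+\|u\|)^n\max_{|J|\le n}\prod_{j\notin J}|\widehat\chi(u_j)|.$$

For small $u$ we have $|\widehat\chi(u)|\le\exp(-c\,\mathbb E(\operatorname{Re}\chi u)^2)$. Since $Z$ is spread,
$$\sum_j\mathbb E\big(\operatorname{Re}\chi(Z\xi)_j\big)^2\ge\|\xi\|^2/4.$$
For $\|\xi\|\le cN^{1/2-\epsilon}$ all the arguments $(Z\xi)_j$ are small, so the products above are $\mathcal O(e^{-c\|\xi\|^2})$. For larger $\xi$, the Gaussian factor in (A.1) is at most $e^{-cN^{2\epsilon}}e^{-c\delta^2\|\xi\|^2}$. Thus all derivatives of (A.1) in $(\xi,Z)$ are integrable against any polynomial in $\xi$, uniformly in $N$. Fourier inversion proves the claim.

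The added Gaussian noise has norm at most $\delta$ with probability bounded below. So it suffices to prove (1) and (2) with the noise included and with $2s_i$ in place of $s_i$. Part (1) follows from the boundedness of $\pi$.

If an $r\times r$ matrix has least singular value at most $u$, then one of its rows is within $\sqrt r\,u$ of the span of the others. Integrating over that row first gives, for large $p$ and uniformly in $a$,
$$\int\mathbf 1(\sigma(A+a)\le u)\,(1+\|A\|)^{-p}\,dA\lesssim u^2.\tag{A.2}$$
This proves (2). Since $|h(A)|\lesssim\log(2+\|A\|)+\log_+(1/\sigma(A))$, it also gives
$$\int|h(A+a)|(1+\|A\|)^{-p}\,dA\lesssim\log(2+\|a\|).$$
Moving all derivatives of $\Phi_l$ onto $\pi$ proves (3).

The function $h$ is plurisubharmonic, so $h_\delta\ge h$. By scaling and (A.2), $\mathbb E|h(A+\delta g)|^2\lesssim\log^2N$ for $\|A\|\le N^2$. Differentiating the Gaussian density therefore gives $\|\nabla^ph_\delta\|\lesssim\delta^{-p}\log N$. This proves the bound on $h_\delta$, and it proves (3.7) when $\sigma(A)\le N^\epsilon\delta$.

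Suppose that $\sigma(A)\ge N^\epsilon\delta$. Insert a smooth radial cutoff that equals one for $\|g\|_{HS}\le N^\epsilon/4$ and vanishes for $\|g\|_{HS}\ge N^\epsilon/2$. The discarded part and its derivatives are smaller than any power of $N$. On the remaining region $h(A+\delta g)$ is pluriharmonic in $g$, so its radial average is $h(A)$. The same is true at all nearby $A$. Since $\|\nabla^ph(A)\|\lesssim\sigma(A)^{-p}$, the remaining assertions follow. ∎
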